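\documentclass[fontsize=11pt,a4paper,DIV=14]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim*}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}

\title{Flip Graph Connectivity for Arrangements of~Pseudolines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
\medskip
\noindent
Alves Radtke, Felsner, Obenaus, Roch, Scheucher, and Vogtenhuber (SODA 2024)
proved that the triangle flip graph on marked arrangements of $n$ pseudolines
is $(n-2)$-connected for $n\le 7$ and for $n\ge 24$. We give a short
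elementary proof that works for all $n\ge3$. It is an induction on $n$. The
arrangements in which the last pseudoline passes above, or below, all crossings
form two copies of the previous flip graph, and every arrangement is joined to
these copies by $n-2$ disjoint paths. Polytopes and realizability play no role.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A flip graph records how the members of a combinatorial family can be turned
into each other by local changes. Once such a graph is known to be connected,
one may ask how many vertices have to be removed to disconnect it. The minimum
degree is an upper bound. For hypercubes and permutahedra this bound is
attained, and Wagner and Welzl~\cite{WW} have studied the same question for
triangulations of planar point sets.

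We consider \emph{arrangements of pseudolines}, a notion going back to
Levi~\cite{Levi}. These are finite families of simple curves in the plane,
unbounded in both directions, any two of which meet exactly once and cross
there. All our arrangements are \emph{simple}, meaning that no point lies on
three curves, and \emph{marked}, meaning that one unbounded cell is singled
out. A \emph{triangle flip} pushes one side of a triangular cell across the
opposite corner. The \emph{flip graph} $\bF_n$ has the isomorphism classes of
arrangements of $n$ pseudolines as its vertices and the triangle flips as its
edges.

Ringel~\cite{Ringel} showed that $\bF_n$ is connected, and Felsner and
Kriegel~\cite{FK} showed that its minimum degree is $n-2$. The graph is the
case $r=3$ of the flip graph of $r$-signotopes, which are the elements of the
higher Bruhat orders~\cite{MS,Ziegler}. For these graphs Felsner and Weil
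proposed the following.

\begin{conjecture}[\cite{FW}]\label{conj:FW}
For $r\ge3$, both the minimum degree and the connectivity of the flip graph of
$r$-signotopes on $n$ elements are equal to $n-r+1$.
\end{conjecture}

Alves Radtke et al.~\cite[Theorem~1]{AFORSV} confirmed the case $r=3$ for
$n\le7$ and $n\ge24$. We reprove their theorem, and the new proof also covers
the values $8\le n\le 23$.

\begin{theorem}\label{thm:main}
For every $n\ge3$, the triangle flip graph $\bF_n$ on marked arrangements of
$n$ pseudolines is $(n-2)$-connected.
\end{theorem}

The proof in~\cite{AFORSV}, which is the only earlier one we know, starts from
the line arrangements with prescribed slopes. They form the graph of a
zonotope~\cite{FZ}, which is $(n-2)$-connected by Balinski's
theorem~\cite{Balinski}. An arbitrary arrangement is linked to this graph by
paths that end in shellable arrangements. To keep the paths apart, each is
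assigned its own compatible pair from a ``good set'' of triangles. There are
enough pairs when $n\ge43$. Two refinements lower this threshold to $24$, and
the case $n\le7$ comes from the stretchability of small arrangements.

From~\cite{AFORSV} we keep the plan of sending $n-2$ disjoint paths into a
well-connected part of $\bF_n$, and the use of sweeps to build them. We change
the target: it now consists of two copies of $\bF_{n-1}$, as in the usual
induction for hypercubes. The copies come from deleting and reinserting the
last pseudoline $\ell$, a standard device for higher Bruhat
orders~\cite{Ziegler,FW}. The new step is the choice of the paths
(Lemma~\ref{lem:paths}). Each triangle of the arrangement without $\ell$ yields
one path, and if this leaves us one path short, then a spare triangle on $\ell$
yields the missing one.

Apart from the standard encodings of arrangements, we use two classical facts:
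the sweeping lemma and the bound of $n-2$ on the number of triangles. Both have
short proofs, which we include. The results of~\cite{AFORSV} on straight lines
and on pseudocircles are separate from Theorem~\ref{thm:main} and are not
treated here.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and proves the two classical facts.
Section~\ref{sec:flipgraph} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} comments on higher rank.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays
connected whenever fewer than $k$ vertices are removed.

\paragraph{Arrangements of pseudolines.}
The crossings of an arrangement divide its pseudolines into \emph{edges}, and
the pseudolines divide the plane into \emph{cells}. A \emph{triangle} is a
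bounded cell with three edges. The marked cell is the \emph{north-cell}, and
\emph{above} a pseudoline means on the same side as the north-cell.

We use two standard encodings, see~\cite{Goodman,FW}. First, every arrangement
can be drawn as a \emph{wiring diagram}, with $x$-monotone pseudolines and the
north-cell on top. The pseudolines are labeled $\ell_1,\dots,\ell_n$ from top
to bottom at the far left. Second, three labeled pseudolines have two possible
\emph{orientations}, distinguished by the side of any one of them on which the
other two cross. Two arrangements are the same vertex of $\bF_n$ if and only if
all their triples have the same orientations.

We write $\cA[t]$ for the result of flipping the triangle $t$ of $\cA$. The
flip reverses the orientation of the triple bounding $t$ and of no other
triple. Thus different triangles give different neighbors of $\cA$.

Any three pseudolines $a,b,c$ enclose a unique bounded region, whose closure we
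denote by $\Delta(a,b,c)$. A fourth pseudoline crosses the boundary of this
region an even number of times, and it crosses each side at most once. This
gives the following.

\begin{observation}\label{obs:corner}
If a pseudoline $d\notin\{a,b,c\}$ meets $\Delta(a,b,c)$, then it crosses
exactly two sides, say those on $a$ and $b$. It splits the region into the
\emph{corner} $\Delta(a,b,d)$ and a quadrilateral.
\end{observation}

\paragraph{Sweeps and triangles.}
The first classical fact is the sweeping lemma, see~\cite{SH,FW}.

\begin{lemma}\label{lem:sweep}
Let $H$ be one of the two open sides of a pseudoline $\ell$ in an arrangement.
If $H$ contains a crossing, then $H$ contains a triangle with an edge
on~$\ell$.
\end{lemma}

\begin{proof}
Call an ordered pair $(a,b)$ of pseudolines a \emph{candidate} if they cross in
$H$ and the side of $\Delta(\ell,a,b)$ on $a$ is a single edge. Its \emph{base}
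is the side on $\ell$. Candidates exist: take any $a$ with a crossing in $H$
and follow it from $\ell$ into $H$ up to the first crossing. Choose a candidate
$(a,b)$ with an inclusion-minimal base, and put $\Delta=\Delta(\ell,a,b)$.

No further pseudoline crosses the side on $a$, so every further pseudoline that
meets $\Delta$ crosses the base and the side on $b$. Suppose that $c$ is such a
pseudoline. Follow $c$ from the base into $\Delta$ up to its first crossing,
say with $d$. This crossing lies in $\Delta$, so $d$ is either $b$ or another
pseudoline that crosses the base. Hence $(c,d)$ is a candidate with a smaller
base, a contradiction. So $\Delta$ is a triangle.
\end{proof}

The second fact is due to Felsner and Kriegel, and so is the idea of proving it
by counting bounded edges.

\begin{lemma}[\cite{FK}]\label{lem:triangles}
Every arrangement of $n\ge3$ pseudolines has at least $n-2$ triangles.
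\end{lemma}

\begin{proof}
There are $n(n-2)$ bounded edges and, by Euler's formula, $\binom{n-1}{2}$
bounded cells. Let $e$ be a bounded edge on the pseudoline $a$, and let $b,c$
be the other pseudolines through its endpoints. Then $e$ is a side of
$\Delta_e=\Delta(a,b,c)$. Charge $e$ to the incident cell that lies
in~$\Delta_e$.

\begin{claim*}
Two edges charged to the same cell have a common endpoint.
\end{claim*}

\begin{proof}
\renewcommand{\qedsymbol}{$\vartriangleleft$}
Suppose that disjoint edges $e,e'$ are charged to the same cell, and write
$\Delta_{e'}=\Delta(a',b',c')$ with $e'$ on $a'$. Both edges lie in
$\Delta_e\cap\Delta_{e'}$. Since $\Delta_e\cap a=e$, the pseudoline $a$ misses
$e'$, and so $a\notin\{a',b',c'\}$. Call the side of $a$ that contains
$\Delta_e$ the inner side. By Observation~\ref{obs:corner}, $a$ cuts the corner
$K=\Delta(a,b',c')$ off $\Delta_{e'}$. This corner has $e$ on its boundary. It
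lies on the outer side of $a$, because $e'$ lies on the inner side.

The pseudoline $b$ contains an endpoint of $e$, so it meets $K$. Therefore it
crosses some $d\in\{b',c'\}$ on the outer side of $a$. (If $b\in\{b',c'\}$, the
crossing is $b'\cap c'$; otherwise use Observation~\ref{obs:corner}.) But $d$
contains an endpoint of $e'$, so it meets $\Delta_e$. Thus either $d=c$, or $d$
crosses the two sides of $\Delta_e$ other than the edge $e$. In both cases $d$
also crosses $b$ on the inner side of $a$, a contradiction.
\end{proof}

By the claim, a bounded cell with four or more edges is charged at most twice.
If there are $p$ triangles, then $n(n-2)\le2\binom{n-1}{2}+p$, that is,
$p\ge n-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Flip Graph on Arrangements of Pseudolines}\label{sec:flipgraph}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\ge4$ and let $\ell=\ell_n$ be the last pseudoline. From now on,
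``crossing'' means a crossing of two pseudolines other than $\ell$. The
\emph{fiber} of an arrangement $\cB$ in $\bF_{n-1}$ is the set of all $\cA$ in
$\bF_n$ with $\cA-\ell=\cB$. The fibers partition the vertices of $\bF_n$, and
a member of a given fiber is determined by which crossings lie above $\ell$.

Each fiber has a member $\cB^+$ in which $\ell$ passes above all crossings and
a member $\cB^-$ in which $\ell$ passes below all crossings. To obtain them,
add a new wire at the bottom of a wiring diagram of $\cB$ and let it climb to
the top before the first crossing or after the last one, respectively. The new
wire meets no bounded cell of $\cB$, so every flip of $\cB$ is also a flip of
$\cB^+$ and of $\cB^-$. Hence the maps $\cB\mapsto\cB^+$ and $\cB\mapsto\cB^-$
embed two disjoint copies of $\bF_{n-1}$ in $\bF_n$. We call them the
\emph{layers} $\bL^+$ and~$\bL^-$.

An \emph{upward sweep} repeatedly flips a triangle that has an edge on $\ell$
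and lies above $\ell$, for as long as there is one. Each step stays in the
fiber and moves one crossing from above $\ell$ to below $\ell$. By
Lemma~\ref{lem:sweep}, every upward sweep in the fiber of $\cB$ is a path
ending in $\cB^+$. Likewise, every \emph{downward sweep} ends in $\cB^-$. Any
triangle with an edge on $\ell$ can serve as the first flip of a sweep.

\begin{lemma}\label{lem:paths}
For every $\cA$ in $\bF_n$ there are $n-2$ paths from $\cA$ to
$\bL^+\cup\bL^-$, any two of which share only the vertex $\cA$.
\end{lemma}

\begin{proof}
Let $\cB=\cA-\ell$. Each triangle $t$ of $\cB$ contains a triangle $t'$ of
$\cA$: if $\ell$ misses $t$, take $t'=t$, and otherwise take the corner that
$\ell$ cuts off $t$. Different triangles $t$ give different triangles~$t'$.

Define a path $P_t$ from $\cA$ as follows. First flip $t'$. If $t'\ne t$, this
moves $\ell$ out of $t$, so that $t$ becomes a triangle, and we flip $t$ next.
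In both cases we have arrived in the fiber of $\cB[t]$, and we finish with an
upward sweep to $\cB[t]^+$. Thus:
\begin{itemize}
\item the second vertex of $P_t$ is $\cA[t']$, and it lies in the fiber of
$\cB$ or of $\cB[t]$;
\item all later vertices of $P_t$ lie in the fiber of $\cB[t]$.
\end{itemize}
The arrangements $\cA[t']$ are distinct, and the arrangements $\cB[t]$ are
distinct from each other and from $\cB$. Hence any two of the paths $P_t$ share
only $\cA$. If $\cB$ has at least $n-2$ triangles, we are done.

Otherwise Lemma~\ref{lem:triangles} shows that $\cB$ has exactly $n-3$
triangles, so one more path is needed. By the same lemma, $\cA$ has a triangle
$s$ that is not of the form $t'$. It has an edge on $\ell$, since otherwise it
would be a triangle of $\cB$ with $s'=s$. Let $Q$ be a sweep from $\cA$ that
begins by flipping $s$. It ends in a layer and stays in the fiber of $\cB$, so
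apart from $\cA$ it could meet $P_t$ only in $\cA[t']$. After $j$ steps, $Q$
has reversed exactly $j$ triples. Its only vertex that differs from $\cA$ in a
single triple is therefore $\cA[s]$, and $\cA[s]\neq\cA[t']$. So $Q$ is the
missing path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}:
\texorpdfstring{$(n-2)$}{(n-2)}-connectivity}

We use induction on $n$. The graph $\bF_3$ is a single edge, so it is
$1$-connected. Let $n\ge4$ and assume that $\bF_{n-1}$ is $(n-3)$-connected. By
Lemma~\ref{lem:triangles}, $\bF_n$ has more than $n-2$ vertices. Let $X$ be a
set of at most $n-3$ of them. We show that $\bF_n-X$ is connected.

\paragraph{Case 1: $X$ is contained in one layer.}
Say $X\subseteq\bL^+$; the other case is symmetric. After each step of a
downward sweep some crossing lies above $\ell$, so the sweep never enters
$\bL^+$. Hence every vertex outside $X$ is joined to $\bL^-$ by a path avoiding
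$X$. The layer $\bL^-$ is connected and disjoint from $X$, so $\bF_n-X$ is
connected.

\paragraph{Case 2: $X$ is contained in neither layer.}
Then each layer contains at most $n-4$ vertices of $X$. By induction,
$\bL^+-X$ and $\bL^--X$ are connected. Since $\bF_{n-1}$ has at least $n-2$
vertices, the fiber of some $\cB$ is disjoint from $X$, and a sweep in this
fiber joins $\cB^-$ to $\cB^+$. So $\bL^+-X$ and $\bL^--X$ lie in the same
component of $\bF_n-X$. Finally, for any $\cA\notin X$, one of the $n-2$ paths
of Lemma~\ref{lem:paths} avoids $X$ and joins $\cA$ to this component. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The arrangement in which all triples have the same orientation has exactly
$n-2$ triangles. So Theorem~\ref{thm:main} is tight, and
Conjecture~\ref{conj:FW} holds for $r=3$ and all $n\ge3$.

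The proof does not carry over to $r\ge4$ as it stands. It would need the degree
bound of Conjecture~\ref{conj:FW} in place of Lemma~\ref{lem:triangles}. It
also relies on Observation~\ref{obs:corner}: a pseudoline through a triangle
always cuts off a triangle, whereas a plane can split a tetrahedron into two
prisms. The second obstacle can be considered separately from the first.

\begin{question}
Let $r\ge4$, and suppose that for all $n\ge r$ the flip graph of
$r$-signotopes on $n$ elements has minimum degree $n-r+1$. Does it follow that
these graphs are $(n-r+1)$-connected?
\end{question}

\end{document}
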